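# ALMOST GREAT SPHERE FIBRATIONS and the INSTABILITY of FERUS'S INEQUALITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Ferus proved that complete totally geodesic leaves of dimension p and codimension n can have constant positive mixed curvature only if p is less than the Radon–Hurwitz number of n. For circle fibres, it is known that "nearly constant" is not enough. We show that it is not enough in any fibre dimension, by constructing closed examples in every codimension beyond a quadratic function of p. In Ferus's own setting, where only the leaves need be complete, the slightest variation in curvature turns his logarithmic bound into a linear one.*

Call a smooth bundle $S^p\subset M\to B^n$, with a Riemannian metric on $M$, a ***δ-great sphere fibration*** if

- its fibres are totally geodesic and isometric to the unit sphere, and
- every tangent 2-plane containing a nonzero vector tangent to a fibre has sectional curvature strictly between $1-\delta$ and $1+\delta$.

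The projection is not required to be a Riemannian submersion.

**THEOREM.** ***Let $0<\delta<1$.***

***(A) For every $p\ge1$ and every $n\ge(3p^2+7p)/2$, there are a closed n-manifold $B$ and a metric on $B\times S^p$ for which the projection to $B$ is a δ-great sphere fibration.***

***(B) There is a constant $C(\delta)$ such that, for every $p\ge 1$ and every $n\ge C(\delta)\,p$, the same holds with $B$ an open n-ball.***

Every such fibration has $p<n$, so the linear order of growth in (B) is the best possible.

# INTRODUCTION

## The problem.

A *mixed curvature* of a foliation is the sectional curvature of a plane spanned by one vector tangent to a leaf and one normal to it. Let $\rho(n)$ be the Radon–Hurwitz number, so that $S^{n-1}$ carries $\rho(n)-1$ independent vector fields and no more [Adams 1962]. It equals 1 for odd $n$, and never exceeds $2\log_2n+2$.

If the leaves are complete and totally geodesic, and all mixed curvatures equal one positive constant, then

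$$p<\rho(n)$$

by [Ferus 1970]. Toponogov asked whether constancy can be weakened to positivity; see [Rovenski 1998, p. 30].

We study the form of this question most favorable to the inequality, in which the foliation is a fibration and the mixed curvatures are as close to a constant as we please. This is the setting of Rovenski's conjecture on the partial Ricci flow [Rovenski–Sharafutdinov 2013, Conjecture 1]. As noted there, that conjecture would imply Ferus's inequality for such fibrations of closed manifolds.

Circle fibres were dealt with in [Bazaikin 2026]. Taking $n$ odd in part (A) refutes the inequality, and hence the conjecture, in every fibre dimension. The failure goes well beyond parity. For $p=100$, constant curvature forces $n$ to be a multiple of $2^{51}$, while (A) gives closed examples for every $n\ge15{,}350$.

## Key propositions, in plain words.

**PROPOSITION 1.** ***The mixed curvatures along a totally geodesic fibre are determined by its twisting maps. Their skew parts come from the curvature of a connection, and their symmetric parts from a freely chosen normal metric.***

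**PROPOSITION 2.** ***A linear family of surjective matrices whose kernels turn evenly can be completed to a family of twisting maps with mixed curvatures close to 1.***

**PROPOSITION 3.** ***Such data can be realized, with arbitrarily small error, over a ball. If the skew parts have a large enough common kernel, they can be realized over a closed manifold.***

## Picturing everything on a single fibre.

Each unit vector $v$ tangent to a fibre has a *twisting map* $T_v$ on the normal space, which records how the neighboring fibres move as we travel in the direction $v$.

Suppose the mixed curvature is exactly 1. Then a neighboring fibre which starts at infinitesimal displacement $Y$ is found at time $t$, in a parallel frame, at $Y\cos t+T_vY\sin t$. This never vanishes, so $T_v$ has no real eigenvalues. The maps $sI+T_v$ then form a $(p+1)$-dimensional linear family of $n\times n$ matrices whose nonzero members are invertible, and Ferus's inequality follows.

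Gluck and Yang [2019] used the fact that the eigenvalues of a block triangular twisting map are blind to its off-diagonal block. They chose that block to make the skew part singular, and then built a great circle fibration around the resulting matrix.

Our twisting maps also have an off-diagonal block, which we let grow without bound. Our starting point is a linear family of *surjective* matrices, whose existence imposes no divisibility condition on $n$. We make the vectors in their kernels very short, so that the twisting maps send short vectors to long ones. The curvature in the short directions is then governed by a small term in the metric, which we are free to prescribe.

## Tools.

**TOOL 1.** ***A simply connected nilpotent Lie group whose Lie algebra has a basis with rational structure constants contains a cocompact discrete subgroup.***

See [Malcev 1949].

**TOOL 2.** ***Let $G$ be an $a\times b$ matrix, $a\ge b$, with independent standard Gaussian entries, and let $t>0$. With probability at least $1-2e^{-t^2/2}$, all $b$ singular values of $G$ lie between $\sqrt a-\sqrt b-t$ and $\sqrt a+\sqrt b+t$.***

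This is Theorem II.13 of [Davidson–Szarek 2001].

## Remarks.

- The closest earlier results concern $p=1$. Local examples in odd codimension, with pinching arbitrarily close to 1, appear in [Rovenski 1997]. Bazaikin [2026] found closed ones on $S^{4m-1}\times S^3$ and $S^{4m-1}\times S^1$, and so answered Toponogov's question negatively. For $p=1$ his range of codimensions is better than ours. We know of no earlier violation of Ferus's inequality under arbitrarily tight pinching for any $p\ge2$, even locally.

- Rovenski proved that Ferus's inequality does survive when the variation in curvature is small compared with the inverse square of the *turbulence*, which measures the rotational part of the twisting maps [Rovenski 1998 and 2018]. Our twisting maps become unbounded as $\delta\to0$.

- Our metrics are the connection metrics of [Vilms 1970], except that the horizontal metric varies along the fibres. Multiplication of polynomials is a classical source of nonsingular bilinear maps [Hopf 1941]. The net argument in part (B) is the method of [Milman 1971].

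- We do not determine whether the quadratic threshold in (A) can be lowered to a linear one on closed manifolds.

# FIBRATIONS BY TOTALLY GEODESIC SPHERES

## The metrics.

Let $V=\mathbb R^{p+1}$, with unit sphere $S^p$, and let $D$ be a real vector space of dimension $n$. Let $B$ be an n-manifold with a trivialization $TB=B\times D$, so that each $Y\in D$ is also a vector field on $B$.

Take a 1-form $A$ on $B$ with values in $\mathfrak{so}(V)$. Its curvature is

$$\Omega(Y,Z)=Y(A(Z))-Z(A(Y))-A([Y,Z])+[A(Y),A(Z)].$$

On $M=B\times S^p$, the *horizontal lift* of $Y$ has the value $(Y,-A(Y)x)$ at $(b,x)$. We denote it by $Y$ as well. The bracket of the lifts of $Y$ and $Z$ has vertical part $-\Omega(Y,Z)x$.

Now take a smooth family $h_x$, $x\in S^p$, of inner products on $D$. Give $M$ the metric in which the fibres are unit spheres, the horizontal lifts are orthogonal to the fibres, and $\langle Y,Z\rangle=h_x(Y,Z)$.

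Throughout, $(x,v)$ denotes an orthonormal pair in $V$. Primes denote derivatives at $t=0$ along the great circle $x(t)=x\cos t+v\sin t$, with all vectors of $D$ held fixed.

## The twisting map.

We set $T_vY=\nabla_vY$. This is also the horizontal part of $\nabla_YU$ for any vertical field $U$ extending $v$, so it generalizes the twisting map of [Gluck–Yang 2019].

**PROPOSITION 1. The fibres of $M\to B$ are totally geodesic, and**

$$2h(T_vY,Z)=h'(Y,Z)+\langle\Omega(Y,Z)x,v\rangle, \tag{1}$$

$$\langle R(Y,v)v,Y\rangle=\max_{Z\in D}\Big\{h'(Y,Z)+\langle\Omega(Y,Z)x,v\rangle-h(Z,Z)\Big\}-\tfrac12h''(Y,Y). \tag{2}$$

**Proof.**

Since $A$ is skew, the local flow of a horizontal lift $Y$ carries fibres isometrically to fibres. Hence $\langle\nabla_UY,U\rangle=0$ for every vertical $U$. So the second fundamental forms of the fibres vanish, and $T_vY$ is horizontal.

Extend $v$ to a vertical field $U$. The brackets $[U,Y]$ and $[U,Z]$ are vertical, so the Koszul formula reduces to

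$$2\langle\nabla_UY,Z\rangle=U\langle Y,Z\rangle-\langle[Y,Z],U\rangle .$$

This is (1).

The flow of $Y$ carries the geodesic $x(t)$ to geodesics in other fibres, so $Y$ is a Jacobi field along it. Therefore

$$\tfrac12h''(Y,Y)=h(T_vY,T_vY)-\langle R(Y,v)v,Y\rangle . \tag{3}$$

Finally, $h(T_vY,T_vY)$ is the maximum over $Z$ of $2h(T_vY,Z)-h(Z,Z)$. Substituting (1) gives (2). ∎

## Why p must be less than n.

This known bound is visible in (3), which holds for any fibration with totally geodesic fibres. Fix $Y\ne0$, and go to a point of a compact fibre where its length is least. There $T_vY\perp Y$ and $h''(Y,Y)\ge0$ for every $v$. Positive mixed curvature then forces $T_vY\neq0$. So $v\mapsto T_vY$ embeds the tangent space of the fibre in an $(n-1)$-dimensional space.

## Models.

A ***model*** is a pair $(\Omega,h)$, where $\Omega:\Lambda^2D\to\mathfrak{so}(V)$ is linear and $h$ is as above. Its *mixed curvatures* are the values of the right side of (2), divided by $h(Y,Y)$, for all $(x,v)$ and all $Y\neq0$. We call the model ***δ-pinched*** if these values all lie in $(1-\delta,1+\delta)$. By compactness, this is an open condition on $\Omega$ when $h$ is fixed.

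Suppose the model $(\Omega_b,h)$ is δ-pinched at every $b\in B$. Then $M\to B$ is a δ-great sphere fibration. Indeed, any plane through $v$ is spanned by $v$ and some $u+Y$, with $u$ vertical and orthogonal to $v$. Since the fibres are totally geodesic unit spheres, $R(u,v)v=u$, and so

$$\langle R(u+Y,v)v,\,u+Y\rangle=|u|^2+\langle R(Y,v)v,Y\rangle .$$

# SURJECTIVE PENCILS

Give $D$ a Euclidean norm, and let $W$ be another Euclidean space. A ***surjective pencil*** is a family of linear maps $P_x:D\to W$, depending linearly on $x\in V$, with $P_x$ onto for every $x\ne0$. The kernels $K_x=\ker P_x$ form a smooth vector bundle over $S^p$.

For $Y\in K_x$, the vector $P_vY$ measures the rate at which the kernel turns away from $Y$. We say that the pencil is ***η-even*** if there is a smooth family $e_x$ of symmetric bilinear forms on $W$ such that

$$\big|\,e_x(P_vY,P_vY)-|Y|^2\,\big|\le\eta\,|Y|^2\qquad\text{for all }(x,v)\text{ and all }Y\in K_x . \tag{4}$$

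Every pencil determines a linear map $\Omega_P:\Lambda^2D\to\mathfrak{so}(V)$ by

$$\langle\Omega_P(Y,Z)x,v\rangle=\langle P_vY,P_xZ\rangle-\langle P_xY,P_vZ\rangle . \tag{5}$$

**PROPOSITION 2. Let $P$ be an η-even surjective pencil, and let $\delta>\eta$. Then there is a family $h$ for which the model $(\Omega_P,h)$ is δ-pinched.**

**Proof.**

Let $L_x:W\to K_x^\perp$ be the right inverse of $P_x$. Every $Y\in D$ is uniquely $k+L_xu$, with $k\in K_x$ and $u=P_xY$. Define symmetric bilinear forms by

$$a_x(Y,Y)=|k|^2-e_x(u,u),\qquad h_x(Y,Y)=|P_xY|^2+\varepsilon\,a_x(Y,Y).$$

For small $\varepsilon>0$,

$$h_x(Y,Y)\ \ge\ \tfrac12|u|^2+\varepsilon|k|^2, \tag{6}$$

so $h_x$ is an inner product. The constants below depend on $P$ and $e$, but not on $\varepsilon$, $(x,v)$ or $Y$.

*The terms without ε.*

Put $h^0(Y,Z)=\langle P_xY,P_xZ\rangle$. Since $P'=P_v$ and $P''=-P_x$, we have

$$(h^0)'(Y,Z)+\langle\Omega_P(Y,Z)x,v\rangle=2\langle P_vY,P_xZ\rangle,$$

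$$\tfrac12(h^0)''(Y,Y)=|P_vY|^2-|P_xY|^2 .$$

Write $N(Y)$ for the right side of (2), and set $\varphi(Z)=a'(Y,Z)-a(Z,Z)$. Then

$$N(Y)=|P_xY|^2-\tfrac\varepsilon2\,a''(Y,Y)+\max_Z\Big\{-|P_xZ-P_vY|^2+\varepsilon\varphi(Z)\Big\}. \tag{7}$$

*The terms of order ε.*

Because $a$ is positive definite on $K_x$, the function $\varphi$ has a unique maximum point $Z_0$ on the nonempty affine space $\{Z:P_xZ=P_vY\}$. This point depends linearly on $Y$ and smoothly on $(x,v)$. So

$$q(Y)=\varphi(Z_0)-\tfrac12a''(Y,Y)$$

is a quadratic form on $D$, depending smoothly on $(x,v)$.

Write a general vector as $Z=Z_0+j+L_xw$, with $j\in K_x$ and $w\in W$. The derivative of $\varphi$ at $Z_0$ vanishes on $K_x$. Hence the expression in braces in (7) equals

$$\varepsilon\varphi(Z_0)-\varepsilon|j|^2-|w|^2+\varepsilon\, e_x(w,w)+\varepsilon\,\ell(w),$$

where $\ell$ is a linear function of norm $O(|Y|)$. Its maximum is $\varepsilon\varphi(Z_0)+O(\varepsilon^2|Y|^2)$, and therefore

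$$N(Y)-h(Y,Y)=\varepsilon\big(q(Y)-a(Y,Y)\big)+O(\varepsilon^2|Y|^2). \tag{8}$$

*The short directions.*

We can rewrite $a$ as

$$a_x(Y,Z)=\langle Y,Z\rangle+c_x(P_xY,P_xZ),\qquad c_x(w,w)=-|L_xw|^2-e_x(w,w).$$

Suppose that $Y\in K_x$, and put $w=P_vY$. Then $P_{x(t)}Y=w\sin t$, and so

$$\tfrac12a''(Y,Y)=c_x(w,w),\qquad a'(Y,Z)=c_x(w,P_xZ).$$

When $P_xZ=w$, this gives $\varphi(Z)=-|Z|^2$, whose largest value is $-|L_xw|^2$. Hence

$$q(Y)=-|L_xw|^2-c_x(w,w)=e_x(P_vY,P_vY).$$

By (4), we have $|q(Y)-a(Y,Y)|\le\eta|Y|^2$ for $Y\in K_x$.

*All directions.*

Return to a general $Y=k+L_xu$. The last estimate and (8) give

$$|N(Y)-h(Y,Y)|\ \le\ \eta\,\varepsilon|k|^2+O\big(\varepsilon|k||u|+\varepsilon|u|^2+\varepsilon^2|k|^2\big).$$

Now $2\varepsilon|k||u|\le\sqrt\varepsilon\,(|u|^2+\varepsilon|k|^2)$. So by (6), the right side is at most $\big(\eta+O(\sqrt\varepsilon)\big)\,h(Y,Y)$. For small $\varepsilon$, the model is δ-pinched. ∎

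The maximum in (7) is attained at $Z=T_vY$, so $P_xT_vY=P_vY+O(\varepsilon|Y|)$. Thus $T_v$ sends a vector $k\in K_x$, of length $\sqrt\varepsilon\,|k|$, to one of length about $|P_vk|$. This is the large off-diagonal block described in the Introduction.

# FROM MODELS TO MANIFOLDS

Let $d=p(p+1)/2$ be the dimension of $\mathfrak{so}(V)$.

**PROPOSITION 3. If there is a δ-pinched model $(\Omega,h)$, then there is a δ-great sphere fibration $B\times S^p\to B$ over an open n-ball.**

**If in addition $D$ has a d-dimensional subspace $D_0$ with $\Omega(D_0,D)=0$, then there is one over a closed n-manifold.**

**Proof.**

In each case, it is enough to find a 1-form $A$ whose curvature is everywhere sufficiently close to $\Omega$.

For the first statement, define $A$ at $b\in D$ by $A(Y)=\frac12\Omega(b,Y)$. Its curvature is $\Omega+O(|b|^2)$, so we take $B$ to be a small ball about the origin.

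For the second, write $D=D_1\oplus D_0$. Let $\sigma:D\to\mathfrak{so}(V)$ vanish on $D_1$ and be an isomorphism on $D_0$. Choose bases of $D_1$ and $D_0$, and carry the latter to $\mathfrak{so}(V)$ by $\sigma$. After a small perturbation, we may assume that $\Omega$ has rational coefficients in these bases, that it still vanishes on $D_0$, and that the model is still δ-pinched.

Given a positive integer $s$, define a bracket on $D$ by

$$[Y,Z]\in D_0,\qquad\sigma[Y,Z]=-s\,\Omega(Y,Z).$$

All brackets lie in $D_0$, and $D_0$ is central. So the Jacobi identity holds, and $D$ is a nilpotent Lie algebra with rational structure constants. By TOOL 1, its simply connected group $G$ has a closed quotient $B=\Gamma\backslash G$. The left-invariant vector fields descend to a trivialization $TB=B\times D$.

The 1-form $A=\sigma/s$ is constant in this trivialization. Its curvature at every point is

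$$-A([Y,Z])+[A(Y),A(Z)]=\Omega(Y,Z)+s^{-2}[\sigma Y,\sigma Z].$$

This tends to $\Omega$ as $s\to\infty$, so any large $s$ will do. ∎

# THE EXAMPLES

## Closed examples in every fibre dimension.

We prove part (A). By Propositions 2 and 3, we need a 0-even surjective pencil for which $\Omega_P$ vanishes on a subspace of dimension $d$.

Put $m=n-d-2p$. The hypothesis on $n$ says exactly that

$$m\ge p^2+p .$$

In particular, $m\ge d$.

Let $\mathcal P_j$ be the space of real polynomials in one variable of degree less than $j$. Identify $V$ with $\mathcal P_{p+1}$ by taking coefficients, and set

$$D_0=\mathcal P_d,\qquad D_1=\mathcal P_{m+2p},\qquad W_0=\mathcal P_{d+p}.$$

Form the external direct sums $D=D_1\oplus D_0$ and $W=W_0\oplus\mathbb R^m$. Then $\dim D=n$. Give $D$ any Euclidean norm, give $W_0$ the inner product of $L^2[0,1]$, and make the two summands of $W$ orthogonal. Let $\mathrm{pr}$ be the orthogonal projection of $L^2[0,1]$ onto $W_0$.

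For a linear map $Q:V\to\mathrm{Hom}(D_1,\mathbb R^m)$, to be chosen shortly, define

$$P_x(y,z)=\big(\,\mathrm{pr}(xy)+xz\ ,\ Q_xy\,\big).$$

Here $xy$ and $xz$ are products of polynomials, and $xz$ already lies in $W_0$.

**The form $\Omega_P$ vanishes on $D_0$, whatever the choice of $Q$.**

For $Y=(0,z)$ and $Z=(y,\tilde z)$, we have

$$\langle P_vY,P_xZ\rangle=\int_0^1 v\,x\,z\,(y+\tilde z).$$

This is symmetric in $x$ and $v$, so (5) vanishes.

**The pencil is surjective and 0-even for a suitable $Q$.**

Fix $x\in S^p$. The map $y\mapsto\mathrm{pr}(xy)$ sends $D_1$ onto $W_0$. To see this, suppose $w\in W_0$ is orthogonal to its image. We may take $y=xw\in\mathcal P_{d+2p}\subset D_1$, which gives $\int_0^1 x^2w^2=0$ and so $w=0$.

Since $xD_0$ has codimension $p$ in $W_0$, the subspace

$$E_x=\{y\in D_1:\mathrm{pr}(xy)\in xD_0\}$$

has dimension $m+p$. The projection $(y,z)\mapsto y$ identifies the kernel of the first component of $P_x$ with $E_x$. Hence $P_x$ is onto precisely when

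(i) $Q_x:E_x\to\mathbb R^m$ is onto.

In that case the same projection identifies $K_x$ with the p-dimensional space $F_x=E_x\cap\ker Q_x$. We ask in addition that

(ii) the linear map $x^\perp\otimes F_x\to\mathbb R^m$, $\ v\otimes y\mapsto Q_vy$, is injective.

Recall that the $a\times b$ matrices of less than maximal rank have codimension $|a-b|+1$. So those $Q$ which violate (i) at $x$ have codimension $p+1$.

Once $Q_x$ is fixed and satisfies (i), the restriction of $Q$ to $x^\perp$ is still arbitrary, and so is the map in (ii). Its domain has dimension $p^2$. Thus (ii) fails in codimension $m-p^2+1\ge p+1$.

The pairs $(x,Q)$ which violate (i) or (ii) therefore form a semialgebraic set of codimension at least $p+1$. Since $S^p$ has dimension $p$, the projection of this set to the space of maps $Q$ has positive codimension. Choose $Q$ outside that projection.

Then $P$ is a surjective pencil, and the map

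$$\iota_x:x^\perp\otimes K_x\to W,\qquad v\otimes Y\mapsto P_vY,$$

is injective for every $x\in S^p$. Give its domain the tensor product inner product. The left inverse $S_x=(\iota_x^*\iota_x)^{-1}\iota_x^*$ depends smoothly on $x$. With $e_x(w,w)=|S_xw|^2$, we get

$$e_x(P_vY,P_vY)=|v\otimes Y|^2=|Y|^2\qquad\text{for }Y\in K_x .$$

So $P$ is 0-even, and part (A) follows. ∎

## Examples with fibre dimension proportional to the codimension.

We prove part (B). The preceding construction spent $p^2$ dimensions on making (4) exact. If we accept a fixed error, a random pencil does the job in far fewer.

By Propositions 2 and 3, we need a $(\delta/2)$-even surjective pencil. Let $0<\theta\le1/20$ be a number to be chosen in terms of $\delta$ alone. Assume $n\ge1/\theta$, and now put

$$r=\lceil\theta n\rceil,\qquad m=n-r,\qquad D=\mathbb R^n,\qquad W=\mathbb R^m .$$

Then $\theta n\le r\le2\theta n$ and $m\ge n/2$.

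Let $P_x=\sum_{i=0}^p x_iG_i$, where the $m\times n$ matrices $G_i$ have independent standard Gaussian entries. For each orthonormal pair $(x,v)$, the matrices $P_x$ and $P_v$ are independent and standard Gaussian.

**Estimates at one pair $(x,v)$.**

We have $\sqrt n-\sqrt m\ge\theta\sqrt n/2$. Apply TOOL 2 to the transpose of $P_x$, with $t=\theta\sqrt n/4$. Except with probability at most $2e^{-\theta^2n/32}$,

(iii) the $m$ singular values of $P_x$ lie between $\theta\sqrt n/4$ and $3\sqrt n$.

Given $P_x$, the restriction of $P_v$ to the r-dimensional space $K_x$ is a standard Gaussian $m\times r$ matrix. Apply TOOL 2 with $t=\sqrt r$, and note that $2\sqrt r\le4\sqrt{\theta m}$. Except with probability at most $2e^{-r/2}\le2e^{-\theta^2n/32}$,

(iv) the singular values of $P_v|_{K_x}$ lie between $(1-4\sqrt\theta)\sqrt m$ and $(1+4\sqrt\theta)\sqrt m$.

**Estimates on a net.**

Choose a maximal $\theta^2$-separated set of orthonormal pairs in $V\times V$. By comparing volumes, it has at most $(4/\theta^2)^{2p+2}$ members. There is a constant $C\ge1/\theta$, depending only on $\theta$, such that $n\ge Cp$ implies

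$$4\,(4/\theta^2)^{2p+2}\,e^{-\theta^2n/32}<1 .$$

For such $n$, we can fix a pencil satisfying (iii) and (iv) at every pair of the net.

**Estimates at all pairs.**

Let $\Lambda$ be the largest operator norm of $P_x$ for $x\in S^p$. Approximating by the net gives $\Lambda\le3\sqrt n+\theta^2\Lambda$, so $\Lambda\le4\sqrt n$.

Given any pair $(x,v)$, choose $(x_0,v_0)$ in the net within $\theta^2$ of it. The least singular value of $P_x$ is at least $(\theta/4-4\theta^2)\sqrt n>0$. So $P$ is a surjective pencil.

Let $Y\in K_x$ be a unit vector, and let $Y_0$ be its orthogonal projection to $K_{x_0}$. Then $|P_{x_0}Y|\le4\theta^2\sqrt n$, and (iii) gives $|Y-Y_0|\le16\theta$. It follows that

$$|P_vY-P_{v_0}Y_0|\ \le\ 4\sqrt n\,(\theta^2+16\theta)\ \le\ 100\,\theta\sqrt m .$$

Together with (iv), this yields

$$(1-4\sqrt\theta)(1-16\theta)-100\,\theta\ \le\ \frac{|P_vY|}{\sqrt m}\ \le\ 1+4\sqrt\theta+100\,\theta .$$

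Both bounds tend to 1 as $\theta\to0$, independently of $p$ and $n$. So for $\theta$ small enough in terms of $\delta$, condition (4) holds with $\eta=\delta/2$ and $e_x(w,w)=|w|^2/m$.

This proves part (B), and with it the Theorem. ∎

# REFERENCES

1941 Heinz Hopf, *Ein topologischer Beitrag zur reellen Algebra,* Comment. Math. Helv. 13, 219–239.

1949 A. I. Malcev, *On a class of homogeneous spaces,* Izv. Akad. Nauk SSSR Ser. Mat. 13, 9–32.

1962 J. Frank Adams, *Vector fields on spheres,* Annals of Math. 75, 603–632.

1970 Dirk Ferus, *Totally geodesic foliations,* Math. Ann. 188, 313–316.

1970 Jaak Vilms, *Totally geodesic maps,* J. Differential Geom. 4, 73–79.

1971 Vitali Milman, *A new proof of A. Dvoretzky's theorem on cross-sections of convex bodies,* Funct. Anal. Appl. 5, 288–295.

1997 Vladimir Rovenski, *Foliations on closed geodesics with positive mixed sectional curvature and special behaviour of L-Jacobi fields,* Tr. Geom. Semin. 23, 113–123.

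1998 Vladimir Rovenski, *Foliations on Riemannian Manifolds and Submanifolds,* Birkhäuser, Boston.

2001 Kenneth Davidson and Stanisław Szarek, *Local operator theory, random matrices and Banach spaces,* Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 317–366.

2013 Vladimir Rovenski and Vladimir Sharafutdinov, *The partial Ricci flow on one-dimensional foliations,* arXiv:1308.0985.

2018 Vladimir Rovenski, *The weighted mixed curvature of a foliated manifold,* arXiv:1805.01673.

2019 Herman Gluck and Jingye Yang, *Great circle fibrations and contact structures on odd-dimensional spheres,* arXiv preprint.

2026 Yaroslav Bazaikin, *Positive mixed curvature and Ferus's dimension bound for totally geodesic foliations* (also titled *Closed counterexamples to Toponogov's question on mixed curvature*), arXiv:2606.21610.
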